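\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator*{\ct}{CT}

\title[The Residue Theorem under an Arbitrary Change of Variables]
{The Residue Theorem for Malcev-Neumann Series\\ under an Arbitrary Change of Variables}
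\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Xin's residue theorem for Malcev-Neumann series to every change of
variables, over every field. The Jacobian number, which had to be nonzero, is
replaced with the index of a lattice. If this index is infinite, then the residue
of every algebraic integrand vanishes. If it is finite, then the residue is the index
times a residue in a twisted field, and for a fixed rational function the latter
takes only finitely many values.

The vanishing and the finiteness come from a theorem on closed forms of any degree in
any number of series. The constant term of such a form equals that of one of finitely
many logarithmic forms, and the signs of finitely many orders decide which one. In
positive characteristic the form must remain closed under the Cartier operator.
Examples show that these conditions cannot be dropped.
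\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Our subject is the change of variables in formal residues. Let
$F=(F_1,\dots,F_n)$ be Malcev-Neumann series (MN-series) in $x_1,\dots,x_n$, possibly with
parameters. Let $J(F|x)$ be their Jacobian, and let the \emph{Jacobian number} $j(F)$ be the
determinant of the exponents of $x$ in their initial terms. Extending a formula of
\citet{jacobi}, \citet[Theorem 3-2.7]{xin04} proved that if $j(F)\ne0$, then
\begin{equation}\label{e-xin}
\res_x \Phi(F)\,J(F|x)=j(F)\,\res_y\Phi(y).
\end{equation}
The residue on the right is taken in a second field of MN-series, whose ordering is
dictated by $F$. The formula applies to every rational function $\Phi$.

The condition $j(F)\neq0$ fails for a substitution as simple as $F=1+x$, and it often fails for the
systems of non-diagonal Lagrange inversion. The left side of \eqref{e-xin} still makes sense
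for rational $\Phi$, and it need not be zero. We evaluate it in all cases. We prove
(i) a criterion for all these residues to vanish, (ii) a formula that replaces \eqref{e-xin} when the
criterion fails, and (iii) that the residues of a fixed $\Phi$, under all changes of variables and all
orderings, are integer multiples of finitely many constants.

\subsection{Connection to Complex Analysis}
The following picture is only a guide, and it is not used in any proof.

A residue in $x$ is an integral over a torus $|x_i|=r_i$. The map $F$ carries this torus to a
cycle in $y$-space, and the exponents of the initial terms are the winding numbers of the cycle around
the hyperplanes $y_i=0$. The equation $j(F)=0$ says only that these particular hyperplanes do not
detect the cycle. Other hypersurfaces may detect it, so we should record the winding numbers of
\emph{all} rational functions of $y$. These form a lattice in $\ZZ^n$.

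If the lattice has rank $n$, we expect the cycle to cover a torus in suitable local coordinates, with
degree equal to the index of the lattice. If the rank is smaller, we expect the cycle to be a boundary.
Finally, only finitely many tori should matter for a given integrand.

\subsection{Structure of This Paper}
Section \ref{s-back} fixes the notation and lists the results that we quote. It includes
\eqref{e-xin} over an arbitrary field, which is known. The proof in characteristic zero is in
\citet{xin04,xin05}. \citet{huang} treated all characteristics by means of differentials, with $j(F)$
nonzero in the field. \citet{go} treated iterated Laurent series over any commutative ring, for
continuous substitutions, and continuity forces the matrix of exponents to have full rank. For $j(F)=0$,
\citet{xin05} remarks that \eqref{e-xin} holds, with both sides zero, in special cases such as Laurent
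polynomials $\Phi$. To our knowledge, no earlier result covers general rational $\Phi$ when $j(F)=0$.

Section \ref{s-main} states the results. Theorem \ref{t-residue} is the residue theorem with no
condition on $F$. Its vanishing and finiteness parts follow from Theorem \ref{t-forms}, which allows forms of any
degree in any number of series. Both have relatives in geometry. A meromorphic form on a complex
variety has only finitely many nonzero Parshin residues; see \citet{mazin}. These belong to algebraic
flags, whereas our series may be transcendental and our orderings are arbitrary. Logarithmic forms also
play a central part in the decomposition of de Rham cohomology sheaves of $p$-adic analytic spaces due to
Berkovich and \citet{liu}. We do not use these results.

Section \ref{s-proof} proves Theorem \ref{t-forms}. In positive characteristic we combine the finiteness
argument of \citet{ckmr} with the Bloch-Gabber-Kato theorem. In characteristic zero we prove a weak form of local
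uniformization by approximation in the manner of \citet{kaplansky}, and then use Zariski's compactness argument
for valuations. The finite sets obtained in this way are not explicit. Our coefficients always lie in a field, as
in \citet{xin05}; we do not treat the degenerate case over general rings.

Section \ref{s-exa} gives examples, including two that show the need for the hypothesis of Theorem
\ref{t-forms}.

\section{Notations and Background}\label{s-back}

\subsection{MN-series}
Throughout, $K$ is a field of any characteristic, $\G$ is a totally ordered abelian group (possibly $0$), and
$A=K_w[\G]$ is the field of series $\sum a_gt^g$ with $a_g\in K$ and well-ordered support.

A \emph{working field} is a field $L=K_w[\G\oplus\ZZ^n]$, where $\G\oplus\ZZ^n$ carries any total ordering that
is compatible with addition and extends the ordering of $\G$. We write its monomials as $t^gx^b$. The order
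$\ord f$ of $f\ne0$ is the least element $(g,b)$ of its support, and $\delta(f)=b$ is its \emph{$x$-order}. Thus
$j(F)=\det(\delta(F_1),\dots,\delta(F_n))$. We put $\ord0=\infty$ and call $f$ \emph{small} if $\ord f>0$. The
operators $\ct$ and $\res_x$ extract the coefficients of $x^0$ and of $(x_1\cdots x_n)^{-1}$, which lie in $A$.

A family of series is \emph{summable} if the union of the supports is well-ordered and each exponent lies in only
finitely many supports. Such a sum can be differentiated term by term. The lemmas of \citet{neumann} give the
following rules.
\begin{enumerate}
\item[(S1)] The pairwise products of two summable families form a summable family. A summable family remains
summable if its members are multiplied by series whose supports lie in one well-ordered set.
\item[(S2)] If $\epsilon_1,\dots,\epsilon_l$ are small, then the monomials in them form a summable family. So they can be
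substituted into any power series. In particular, the supports of all elements of a $K$-algebra generated by finitely many series of
nonnegative order lie in one well-ordered set.
\end{enumerate}

Let $U_1,\dots,U_n\in L^\times$ with $j(U)\neq0$. The \emph{twisted field} $L^U$ is the working field in new variables
$u_1,\dots,u_n$, in which the monomials $t^gu^b$ are ordered as the series $t^gU^b$ are. By (S1) and (S2), the substitution
$\Psi\mapsto\Psi(U)$ is an embedding of valued fields $L^U\to L$ that obeys the chain rule. This is the composition law of
\citet[Lemma 3-2.6]{xin04}.

\subsection{Valuations}
The function $\ord$ is a valuation on $L$ with residue field $K$. We use the following standard facts; see
\citet{ep} and \citet[Section 2]{kuhlmann}. A henselian field is \emph{defectless} if the degree of each finite extension is
the ramification index times the residue degree. A valued field is defectless if its henselization is.
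\begin{enumerate}
\item[(V1)] A field of MN-series is henselian and defectless. It is algebraically closed if its coefficient field is
algebraically closed and its exponent group is divisible \citep{maclane}.
\item[(V2)] In an extension of valued fields, take elements whose values are rationally independent modulo the value group of the
base, and elements of value $0$ whose residues are algebraically independent over the residue field of the base. Together they are
algebraically independent, and the value of a polynomial in them is the least value of its terms. In a finite extension the
ramification index is at most the degree.
\item[(V3)] The henselization of a valued field has the same value group and residue field, and it embeds uniquely in every henselian extension.
Its valuation ring is the henselization of the original valuation ring as a local ring \citep[Tag 0ASK]{stacks}. A field of
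residue characteristic zero is defectless. All extensions of a valuation to the algebraic closure are conjugate.
\item[(V4)] A finitely generated extension of a defectless field is defectless if it has a transcendence basis of the kind
described in (V2) \citep[Theorem 1.1]{kuhlmann}.
\end{enumerate}

Let $\bar K$ be the algebraic closure of $K$, and put
\[
\bar\G=\G\otimes\QQ,\qquad \bar A=\bar K_w[\bar\G],\qquad \bar L=\bar K_w[\bar\G\oplus\ZZ^n].
\]
The field $\bar A$ is algebraically closed by (V1). Fix a $K$-basis of $\bar K$ containing $1$ and representatives of
$\bar\G/\G$ containing $0$. Let $\tau$ range over the products $\beta t^\gamma$ of a basis element $\beta$ and a
representative $\gamma$. Every $h\in\bar L$ is uniquely a sum $\sum_\tau\tau\,\pi_\tau(h)$ with $\pi_\tau(h)\in L$. The
maps $\pi_\tau$ are $L$-linear, they send $\bar A$ to $A$, and $\ord h=\min_\tau\ord(\tau\pi_\tau(h))$.

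\begin{lem}\label{l-basis}
Every finite-dimensional $A$-subspace $V$ of $\bar A$ has a basis $a_1,\dots,a_l$ such that
\[
\ord\sum_ia_if_i=\min_i\ord(a_if_i)
\]
for every working field $L$ and all $f_i\in L$. In particular, $\bar A\otimes_AL\to\bar L$ is injective.
\end{lem}
\begin{proof}
Choose $a_1\ne0$ in $V$, and $\tau_1$ with $\ord a_1=\ord(\tau_1\pi_{\tau_1}(a_1))$. Repeat this in the hyperplane
$V\cap\ker\pi_{\tau_1}$, and so on. Then $\pi_{\tau_i}(a_m)=0$ for $m>i$. Suppose that not all $f_m$ are zero, and let $i$ be the first index at
which the minimum is attained. In
\[
\tau_i\pi_{\tau_i}\Big(\sum_ma_mf_m\Big)=\sum_{m\le i}\tau_i\pi_{\tau_i}(a_m)f_m
\]
the last term has order $\ord(a_if_i)$ and the others have larger order. So the order of $\sum a_mf_m$ is at most the
minimum. The reverse inequality is clear.
\end{proof}

\subsection{Differential Forms}
A \emph{$k$-form on $L$} is an element of $L\otimes\bigwedge^k\ZZ^n$, where $b\in\ZZ^n$ stands for $\sum b_i\,dx_i/x_i$. The
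differential is taken term by term: $d(ax^b\xi)=ax^b\,b\wedge\xi$ for $a\in A$ and $\xi\in\bigwedge^k\ZZ^n$. We apply $\ct$ to each
coefficient of a form. Then $\ct$ kills exact forms, and
\[
\ct\,(\Psi\,dF_1\wedge\dots\wedge dF_n)=\Big(\res_x\Psi J(F|x)\Big)\,\dlog x_1\wedge\dots\wedge\dlog x_n,
\]
where $\dlog f=df/f$. For a set $I$ of indices, $\dlog f_I$ denotes the product of the $\dlog f_i$, $i\in I$, in increasing order.

In characteristic $p>0$ we need the Cartier operator $C$; see \citet[Chapter 9]{gs}. Let $M$ be a field of characteristic $p$, and
consider its K\"ahler forms over the prime field.
\begin{enumerate}
\item[(C1)] Every closed form is a sum of exact forms and forms $h^p\dlog f_I$. The additive map $C$ on closed forms kills exact
forms and sends $h^p\dlog f_I$ to $h\dlog f_I$. So it commutes with embeddings of fields.
\item[(C2)] Suppose that $y_1,\dots,y_m$ is a $p$-basis, so that each $h\in M$ is uniquely $\sum_{0\le b_i<p}h_b^p\,y^b$. Put
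$\chi(h)=h_0$. Then $C(\sum h_I\dlog y_I)=\sum\chi(h_I)\dlog y_I$ for closed forms.
\item[(C3)] A closed $k$-form fixed by $C$ is a finite sum of forms $\dlog f_1\wedge\dots\wedge\dlog f_k$. This is the
Bloch-Gabber-Kato theorem \citep[Theorem 2.1]{bk}.
\end{enumerate}
The variables $x_1,\dots,x_n$ are a $p$-basis of $\bar L$. So forms on $\bar L$ in our sense are its K\"ahler forms, and
$\chi(\sum a_bx^b)=\sum a_{pb}^{1/p}x^b$. Hence every closed form $\eta$ on $\bar L$ satisfies
\begin{equation}\label{e-cartier}
\ct\eta=(\ct C\eta)^p,
\end{equation}
where the $p$th power is applied to each coefficient.

The next lemma is essentially in \citet{xin05} and \citet{huang}. We include a short proof.

\begin{lem}\label{l-jacobi}
For $f_1,\dots,f_k\in L^\times$ we have
\begin{equation}\label{e-log}
\ct\,(\dlog f_1\wedge\dots\wedge\dlog f_k)=\delta(f_1)\wedge\dots\wedge\delta(f_k).
\end{equation}
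If $j(U)\neq0$ and $\Psi\in L^U$, then
\begin{equation}\label{e-jacobi}
\res_x\Psi(U)J(U|x)=j(U)\res_u\Psi .
\end{equation}
\end{lem}
\begin{proof}
We may compute in $\bar L$. Write $f_i$ as its initial term times $1+\epsilon_i$, with $\epsilon_i$ small. Then
$\dlog f_i=\delta(f_i)+d\epsilon_i/(1+\epsilon_i)$. In characteristic zero the last form is $d\log(1+\epsilon_i)$, so the two
sides of \eqref{e-log} agree because $\ct$ kills exact forms. In characteristic $p$, the coefficients on the left of \eqref{e-log}
lie in the prime field by \eqref{e-cartier}. They differ from those on the right by small series, so the two sides are equal.

By \eqref{e-log} and termwise summation, \eqref{e-jacobi} will follow if
$\eta_b=U^b\dlog U_1\wedge\dots\wedge\dlog U_n$ has constant term $0$ for $b\ne0$. If some $b_i$ is nonzero in $K$, then $\eta_b$ is
exact. Otherwise $C\eta_b=\eta_{b/p}$, and we use \eqref{e-cartier} and induction.
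\end{proof}

\section{The Residue Theorem}\label{s-main}

\subsection{Main Results}
\begin{dfn}
For $F_1,\dots,F_n$ in a working field in $x_1,\dots,x_n$, let
\[
\Lambda(F)=\{\,\delta(f):f\in A(F_1,\dots,F_n),\ f\neq0\,\}\subseteq\ZZ^n.
\]
The \emph{Jacobian index} $\ind(F)$ is $[\ZZ^n:\Lambda(F)]$ if this is finite, and is $0$ otherwise.
\end{dfn}

\begin{thm}[Residue Theorem]\label{t-residue}
Let $F_1,\dots,F_n$ be arbitrary elements of a working field $L$ in $x_1,\dots,x_n$. Let $\Phi\in A(y_1,\dots,y_n)$ have a
denominator that does not vanish at $F$.
\begin{enumerate}
\item[(i)] If $\ind(F)=0$, then $\res_x\Phi(F)J(F|x)=0$. More generally, $\res_x\Psi J(F|x)=0$ for every $\Psi\in L$ that is
algebraic over $A(F)$.
\item[(ii)] If $\ind(F)\ne0$, choose $U_1,\dots,U_n\in A(F)$ whose $x$-orders form a basis of $\Lambda(F)$, with $j(U)>0$. Then there
are unique $Y_1,\dots,Y_n\in L^U$ with $F_i=Y_i(U)$, and
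\begin{equation}\label{e-main}
\res_x\Phi(F)\,J(F|x)=\ind(F)\,\res_u\Phi(Y)\,J(Y|u).
\end{equation}
\item[(iii)] For fixed $\Phi$, the residue $\res_u\Phi(Y)J(Y|u)$ takes only finitely many values as $L$, $F$ and $U$ vary.
\end{enumerate}
\end{thm}

\begin{rem}
If $j(F)\neq0$, then the $\delta(F_i)$ are a basis of $\Lambda(F)$ by (V2), so $\ind(F)=|j(F)|$. For $j(F)>0$ we may take $U=F$ and
$Y=u$, and \eqref{e-main} becomes \eqref{e-xin}. For $j(F)<0$ we first invert $F_1$. The proof shows that \eqref{e-main} remains true
with $\Phi(Y)$ replaced with any $\Psi\in L^U$ and $\Phi(F)$ with $\Psi(U)$.
\end{rem}

\begin{rem}
In case (ii), $J(U|x)/(U_1\cdots U_n)$ has the form $\Phi(F)J(F|x)$, and its residue is $\ind(F)$. So the residues of all rational
$\Phi$ vanish if and only if $\ind(F)$ is zero in $K$.
\end{rem}

The second theorem needs some terminology. Let $E$ be a finitely generated extension field of $A$. A \emph{form of $E$} is a K\"ahler form over
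$A$. A $k$-form is \emph{logarithmic} if it is an $A$-linear combination of forms $\dlog f_1\wedge\dots\wedge\dlog f_k$ with
$f_i\in E^\times$. An \emph{expansion} of $E$ is an $A$-embedding $\iota$ of $E$ into a working field, with any number of variables and any
ordering. It carries each form $\omega$ of $E$ to a form $\iota\omega$ on the working field.

Suppose that $E$ has an expansion. By Lemma \ref{l-basis}, $\bar A\otimes_AE$ is a domain. We denote its fraction field by $\bar E$.
Every expansion $E\to L$ extends to an $\bar A$-embedding $\bar E\to\bar L$.

\begin{dfn}
In characteristic zero, a form of $E$ is \emph{stably closed} if it is closed. In characteristic $p$, it is stably closed if its image
$\omega$ among the forms of $\bar E$ is closed and so are $C\omega,C^2\omega,\dots$.
\end{dfn}

If $k$ is at least the transcendence degree of $E$ over $A$, then every $k$-form is stably closed. Indeed $\bar E$ is separably generated
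over $\bar A$, so it has no nonzero $(k+1)$-forms.

\begin{thm}\label{t-forms}
Let $E$ be a finitely generated extension of $A$ that has an expansion, and let $\omega$ be a stably closed $k$-form of $E$. Then
there are a finite set $S\subset E$ and logarithmic $k$-forms $\lambda_T$ of $E$, one for each $T\subseteq S$, such that every expansion
$\iota$ satisfies
\[
\ct\iota\omega=\ct\iota\lambda_T,\qquad\text{where } T=\{\,f\in S:\ord\iota f\ge0\,\}.
\]
\end{thm}

The right side is given explicitly by \eqref{e-log}. So the constant term is determined by the orders of finitely many elements of $E$,
and we have the following consequence.

\begin{cor}\label{c-forms}
In Theorem \ref{t-forms}, $\ct\iota\omega$ lies in the $A$-span of the $k$-fold exterior products of elements of $\delta(\iota E^\times)$.
Its coefficients lie in a finitely generated subgroup of $A$ that does not depend on $\iota$.
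\end{cor}

\subsection{The Proof of the Residue Theorem}
We assume Theorem \ref{t-forms}, which is proved in the next section.

\begin{proof}[Proof of Theorem \ref{t-residue}]
(i) Let $E=A(F,\Psi)\subseteq L$. Its transcendence degree is at most $n$, so the form $\Psi\,dF_1\wedge\dots\wedge dF_n$ is stably closed.
Since $E$ is finite over $A(F)$, the group $\delta(E^\times)$ has the same rank as $\Lambda(F)$, which is less than $n$. Now apply
Corollary \ref{c-forms}.

(ii) By (V2), the $U_i$ are algebraically independent over $A$. So $A(F)$ is finite over $A(U)$. Both fields have value group
$\G\oplus\Lambda(F)$ and residue field $K$, and so do their henselizations in $L$. By (V1) and (V4), the henselization of $A(U)$ is defectless.
Hence the two henselizations are equal. The image of $L^U$ in $L$ is a henselian field containing $A(U)$, so it contains $A(F)$. This gives
the $Y_i$, and they are unique because substitution is injective.

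By the chain rule, $J(F|x)$ is $J(U|x)$ times the image of $J(Y|u)$. Since $j(U)=\ind(F)$, equation \eqref{e-main} is \eqref{e-jacobi} for
the series $\Phi(Y)J(Y|u)$.

(iii) Apply Theorem \ref{t-forms} to the rational function field $E=A(y)$ and the form $\Phi\,dy_1\wedge\dots\wedge dy_n$. In case (ii)
the $F_i$ are algebraically independent, so $y\mapsto Y$ is an expansion of $E$ in $L^U$. By \eqref{e-log}, the residue in question is one
of finitely many sums
\[
\sum_ic_i\,j\big(f_{i1}(Y),\dots,f_{in}(Y)\big),
\]
where $c_i\in A$ and $f_{im}\in E^\times$ depend only on $\Phi$. It remains to bound these Jacobian numbers. The field $A(Y)$ contains $u_1,\dots,u_n$, so
its value group is $\G\oplus\ZZ^n$. Suppose that $j(f_1(Y),\dots,f_n(Y))\ne0$. By (V2), its absolute value is the ramification index of $A(Y)$ over
$A(f_1(Y),\dots,f_n(Y))$. This is at most the finite degree $[A(y):A(f_1,\dots,f_n)]$, which does not depend on $Y$.
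\end{proof}

\section{The Proof of the Theorem on Forms}\label{s-proof}

\subsection{Reduction to an Algebraically Closed Base}
Suppose that Theorem \ref{t-forms} holds over $\bar A$. Applied to $\bar E$ and $\omega$, it gives a finite set $\bar S$ and logarithmic
forms $\bar\lambda_{\bar T}$. Consider the finitely many nonzero $h\in\bar E$ that lie in $\bar S$ or occur under $\dlog$ in some
$\bar\lambda_{\bar T}$. Write each of them as
\[
h=\sum_ia_if_i\Big/\sum_ia_if_i',\qquad f_i,f_i'\in E,
\]
with one basis $a_1,\dots,a_l$ from Lemma \ref{l-basis}.

Let $f,f'$ be any two nonzero elements among all these $f_i,f_i'$. Put $\gamma=\ord(a_i/a_m)$, and choose $N>0$ with $N\gamma\in\G$. The inequality
$\ord(a_i\,\iota f)\ge\ord(a_m\,\iota f')$ says that $\iota\big(t^{N\gamma}(f/f')^N\big)$ has nonnegative order. Let $S\subset E$ consist of these
finitely many elements $t^{N\gamma}(f/f')^N$.

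By Lemma \ref{l-basis}, the subset $T\subseteq S$ defined by $\iota$ determines the subset $\bar T\subseteq\bar S$. For each $h$ it also determines
a quotient $h'=f_i/f_m'\in E^\times$ with $\delta(\iota h)=\delta(\iota h')$. By \eqref{e-log}, replacing each $h$ with $h'$ in
$\bar\lambda_{\bar T}$ does not change the constant term. Next apply $\pi_1:\bar A\to A$ to the scalar coefficients of this form. The result is a logarithmic form $\lambda_T$ of
$E$. Since $\ct\iota\omega$ has coefficients in $A$, which $\pi_1$ fixes, we get $\ct\iota\omega=\ct\iota\lambda_T$. If no expansion defines
$T$, we take $\lambda_T=0$.

So in the rest of this section, \emph{$K$ is algebraically closed and $\G$ is divisible}. Thus $A=\bar A$ and $E=\bar E$.

\subsection{The Case of Positive Characteristic}
Here we can take $S$ to be empty. Let $y_1,\dots,y_m$ be a separating transcendence basis of $E$ over $A$. It is a $p$-basis, so $\chi$ is
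defined on $E$. The next lemma and its proof follow \citet{ckmr}.

\begin{lem}\label{l-christol}
Every $f\in E$ lies in a finite-dimensional $A$-subspace of $E$ that is stable under $\chi$.
\end{lem}
\begin{proof}
There is a nontrivial relation $\sum_{i=0}^sa_if^{p^i}=0$ with $a_i\in A[y]$. If $a_0=0$, write $a_i=\sum_ba_{i,b}^py^b$ and compare the
coefficients of $y^b$. This gives the shorter relations $\sum_{i\ge1}a_{i,b}f^{p^{i-1}}=0$, not all trivial. So we may assume that $a_0\ne0$.

Then $h=f/a_0$ satisfies $h=\sum_{i=1}^sq_ih^{p^i}$, where $q_i=-a_ia_0^{p^i-2}\in A[y]$. Let $N$ bound the degrees of $a_0$ and the $q_i$.
Consider the space of sums $\sum_{i=0}^sc_ih^{p^i}$ with $c_i\in A[y]$ of degree at most $N$. It contains $f=a_0h$, and
\[
\chi\Big(\sum_{i=0}^sc_ih^{p^i}\Big)=\sum_{i=1}^s\chi(c_0q_i+c_i)\,h^{p^{i-1}}.
\]
The new coefficients are polynomials of degree at most $2N/p\le N$.
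\end{proof}

\begin{proof}[Proof of Theorem \ref{t-forms} in characteristic $p$]
Let $V$ be the $A$-span of $\omega,C\omega,C^2\omega,\dots$. It consists of closed forms, and it is finite-dimensional by (C2) and Lemma
\ref{l-christol}. The operator $C$ maps $V$ to itself and satisfies $C(a\eta)=a^{1/p}C\eta$ for $a\in A$.

By Fitting's lemma, $V=V_0\oplus V_1$, where $C$ is nilpotent on $V_0$ and bijective on $V_1$. A bijective $p$-linear map of a
finite-dimensional space over an algebraically closed field fixes some basis \citep[Section 14]{mumford}. Apply this to $C^{-1}$ on $V_1$. By (C3), all elements of $V_1$ are
logarithmic.

Write $\omega=\omega_0+\lambda$ with $\omega_0\in V_0$ and $\lambda\in V_1$. Every expansion $\iota$ commutes with $C$, so repeated use of
\eqref{e-cartier} gives $\ct\iota\omega_0=0$. Thus $\ct\iota\omega=\ct\iota\lambda$.
\end{proof}

\subsection{The Case of Characteristic Zero}\label{ss-zero}
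Let $\tilde E$ be an algebraic closure of $E$. The field $\tilde L=K_w[\G\oplus\QQ^n]$ is algebraically closed, so every expansion $E\to L$
extends to $\tilde E\to\tilde L$. Forms on $\tilde L$ and their constant terms are defined as before, with rational exponents.

Fix any valuation $v$ of $\tilde E$ that extends $\ord$ on $A$. It need not come from an expansion. Let $\OO$ be its ring and $\mm$ its
maximal ideal. We call the elements of $\mm$ small, and we make three choices.
\begin{enumerate}
\item Choose $z_1,\dots,z_q\in\OO$ whose residues form a transcendence basis of $\OO/\mm$ over $K$. Let $K'$ be the algebraic closure of
$K(z)$ in $\tilde E$. Then $v$ is trivial on $K'$, and $K'$ maps isomorphically onto $\OO/\mm$.
\item Choose $u_1,\dots,u_r\in E$ whose values form a $\QQ$-basis of $v(\tilde E^\times)/\G$, and fix compatible roots $u^b$ for $b\in\QQ^r$.
Call the elements $t^gu^b$ \emph{monomials}. Each value is the value of exactly one monomial. So each nonzero element of $\tilde E$ is uniquely
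\begin{equation}\label{e-normal}
\mu(\kappa+\theta),\qquad\mu\text{ a monomial},\quad\kappa\in K'^{\times},\quad\theta\in\mm.
\end{equation}
\item Let $E_0$ be the algebraic closure of $A(z,u)$ in $\tilde E$. Choose algebraically closed fields
$E_0\subset E_1\subset\dots\subset E_s=\tilde E$, each of transcendence degree one over the one before.
\end{enumerate}

For $B\subseteq\mm$, let $\HH(B)$ be the smallest subset of $\mm$ that contains $B$ and obeys the following rule. Suppose that
$\epsilon_1,\dots,\epsilon_l\in\HH(B)$, that $\theta\in\mm$, and that
\begin{equation}\label{e-hensel}
\theta=P(\epsilon_1,\dots,\epsilon_l,\theta),
\end{equation}
where $P\in K'[X_1,\dots,X_l,X]$ and the coefficients of $1$ and of $X$ in $P$ are zero. Then $\theta\in\HH(B)$. Each element of $\HH(B)$ is
reached from finitely many elements of $B$ in finitely many steps. Let $B_0$ consist of the small elements of $A$ and the small monomials.

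\begin{lem}[Main Lemma]\label{l-main}
For every finite subset of $\mm$ there are small elements $w_i\in E_i\setminus E_{i-1}$, $1\le i\le s$, such that the subset lies in
$\HH(B_0\cup\{w_1,\dots,w_s\})$.
\end{lem}

We postpone the proof to the next subsection. By (V2), $(z,u,w)$ is a transcendence basis of $\tilde E$ over $A$. The lemma lets us expand
any finite set of functions in these coordinates, with only nonnegative powers of $w$. This gives Theorem \ref{t-forms} near $v$.

\begin{prop}\label{p-local}
Let $\omega$ be a closed $k$-form of $E$. There are finite sets $S'\subset\OO$ and $S''\subset\mm$ and a logarithmic form $\lambda$ of $E$ with the
following property. If an $A$-embedding $\iota:\tilde E\to\tilde L$ sends $S'$ to series of nonnegative order and $S''$ to small series, then
$\ct\iota\omega=\ct\iota\lambda$. Here $n$ and the ordering of $\tilde L$ are arbitrary.
\end{prop}

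\begin{proof}
\emph{Step 1: the finite sets.} Write $\omega$ as a finite sum of forms $f_0\,df_1\wedge\dots\wedge df_k$ with nonzero $f_i$, and write each $f_i$ as in
\eqref{e-normal}. By the Main Lemma there is a sequence $\theta_1,\dots,\theta_N$ in $\mm$ that contains all the $\theta$'s arising in this way and all the $w_i$, with
the following property. Each $\theta_l$ is either \emph{basic}, that is, in $B_0\cup\{w_1,\dots,w_s\}$, or satisfies an equation
$\theta_l=P_l(\theta_1,\dots,\theta_{l-1},\theta_l)$ of type \eqref{e-hensel}.

By the primitive element theorem, the $\kappa$'s and the coefficients of the $P_l$ lie in a ring
\[
R=K[z,\zeta,1/\Delta]\subseteq K'.
\]
Here $\zeta$ has a monic minimal polynomial $\Pi\in K[z][X]$, and $\Delta\in K[z]$ is a nonzero multiple of the discriminant of $\Pi$. The ring $R$ is
stable under each $\partial/\partial z_i$. Put $S'=\{z_1,\dots,z_q,\zeta,1/\Delta\}$ and $S''=\{\theta_1,\dots,\theta_N\}$. Let $\iota$ be as in
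the statement. If there is no such $\iota$, we take $\lambda=0$.

\emph{Step 2: a formal model.} Let $M_0$ be the field of MN-series over $K'$ in the monomials $t^gu^b$, ordered by $v$. Let
$M=M_0((w_1))\cdots((w_s))$, where the $w_i$ are now treated as variables. This field contains $A$. It carries the commuting $A$-derivations
$\partial/\partial z_i$ (acting on coefficients), $u_i\,\partial/\partial u_i$ and $\partial/\partial w_i$. They define a differential $d$ on forms
in $dz_i$, $\dlog u_i$, $dw_i$ with coefficients in $M$.

Let $\mu_1,\dots,\mu_e$ be the small monomials among the $\theta_l$. Let $\mathcal B\subset M$ be the set of series $\sum\rho_m\,m$ with
$\rho_m\in R$ in which each $m$ has the form
\[
t^g\,\nu\,\mu_1^{a_1}\cdots\mu_e^{a_e}\,w_1^{c_1}\cdots w_s^{c_s},\qquad a_i,c_i\in\ZZ_{\ge0}.
\]
Here $g$ lies in a well-ordered subset of $\G$ and $\nu$ in a finite set of monomials, both depending on the series. Then $\mathcal B$ is a ring, it
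is stable under the derivations, and it contains $A$, $R$ and all monomials.

If $\theta_l$ is basic, let $\hat\theta_l$ be the same element regarded in $\mathcal B$. Otherwise solve
$\hat\theta_l=P_l(\hat\theta_1,\dots,\hat\theta_l)$ by iteration. The solution is a power series over $R$ in the basic elements, with no constant term,
so it lies in $\mathcal B$ by (S2). Replacing each $f_i=\mu(\kappa+\theta)$ with $\hat f_i=\mu(\kappa+\hat\theta)$ in the expression for $\omega$, we
obtain a form $\hat\omega$ with coefficients in $\mathcal B$. It does not depend on $\iota$.

\emph{Step 3: evaluation.} Define
\[
\ev:\mathcal B\to\tilde L,\qquad\ev\Big(\sum\rho_m\,m\Big)=\sum\iota(\rho_m)\,\iota(m).
\]
The $\iota\mu_i$ and $\iota w_i$ are small, and the supports of all elements of $\iota R$ lie in one well-ordered set. So the family on the right is summable by (S1) and
(S2). The map $\ev$ is a homomorphism of $A$-algebras. Extend it to forms by sending $dz_i,\dlog u_i,dw_i$ to their images under $\iota$. It commutes
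with $d$, since it does so term by term.

By induction on $l$, we have $\ev\hat\theta_l=\iota\theta_l$. Indeed, in the nonbasic case both are small solutions of the same equation. The
difference of two such solutions equals itself times a small series, so it is zero. Therefore $\ev\hat\omega=\iota\omega$.

We claim that $\hat\omega$ is closed. Let $D\subseteq\mathcal B$ be the ring generated by $A$, $R$, the monomials and the $\hat\theta_l$. It is a
domain, and it is algebraic over $A[z,u,w]$. So every nonzero ideal of $D$ meets $A[z,u,w]$ in a nonzero element. But $\ev$ is injective on $A[z,u,w]$, because
$\iota z,\iota u,\iota w$ are algebraically independent over $A$. Hence $\ev$ is injective on $D$. Thus $\iota^{-1}\circ\ev$ identifies the fraction
field of $D$ with a subfield of $\tilde E$, and $\hat f_i$ with $f_i$. The extension from this subfield to $\tilde E$ is algebraic and separable. So the relation $d\omega=0$ holds in the
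subfield, and it gives $d\hat\omega=0$.

\emph{Step 4: the constant term.} Grade by the exponents of $t$, $u$ and $w$, giving $dw_i$ the same degree as $w_i$. Then
\[
\hat\omega=\sum_{g,b,c}t^g\,\omega_{g,b,c},
\]
where $\omega_{g,b,c}$ has degree $b$ in $u$ and degree $c$ in $w$. Each $\omega_{g,b,c}$ is a finite sum of terms, so it is also a form of $\tilde E$. It is
closed, because $d$ preserves the grading. We can compute $\ct\iota\omega$ one component at a time.

Suppose that $(b,c)\ne0$. Then one of the Euler derivations $\xi=u_i\,\partial/\partial u_i$ or $\xi=w_i\,\partial/\partial w_i$ acts on $\omega_{g,b,c}$ as a
nonzero rational scalar. By Cartan's formula, this scalar times $\omega_{g,b,c}$ is the differential of the contraction of $\omega_{g,b,c}$ with
$\xi$. So the component is exact and contributes nothing.

The remaining components have the form
\[
\omega_{g,0,0}=\sum_I\alpha_{g,I}\wedge\dlog u_I,
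\]
where $\alpha_{g,I}$ is a closed form of degree $k-|I|$ in the $dz_i$, with coefficients in $R$. Let $z^0$ and $\zeta^0$ be the residues of $\iota z$
and $\iota\zeta$; they lie in $K$. Since $\Delta(z^0)\ne0$, the element $\zeta^0$ is a simple root of $\Pi(z^0,X)$. Lifting this root gives a homomorphism
$R\to K[[z-z^0]]$ that commutes with the partial derivatives. Substituting the small series $\iota z-z^0$ for $z-z^0$ recovers $\iota$ on $R$, because a simple root has only
one lift. If $|I|<k$, the Poincar\'e lemma in $K[[z-z^0]]$ now shows that $\iota\alpha_{g,I}$ is exact. So these terms contribute nothing.

If $|I|=k$, then $\alpha_{g,I}$ is an element of $K'$ killed by all $\partial/\partial z_i$, so it lies in $K$. Hence
$\sum_g\alpha_{g,I}t^g\in A$, and
\[
\lambda=\sum_{|I|=k}\Big(\sum_g\alpha_{g,I}\,t^g\Big)\dlog u_I
\]
is a logarithmic form of $E$. It depends only on $\hat\omega$, and $\ct\iota\omega=\ct\iota\lambda$.
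\end{proof}

\begin{proof}[Proof of Theorem \ref{t-forms} in characteristic zero]
Let $\mathcal X$ and $\tilde{\mathcal X}$ be the sets of valuation rings of $E$ and of $\tilde E$ that lie over the valuation ring of $A$. They are closed
subsets of the product spaces $\{0,1\}^E$ and $\{0,1\}^{\tilde E}$, so they are compact Hausdorff spaces. The restriction map
$\tilde{\mathcal X}\to\mathcal X$ is continuous and onto. By (V3), its fibers are the orbits of $\mathrm{Aut}(\tilde E/E)$.

For each $v\in\tilde{\mathcal X}$, take $S'$, $S''$ and $\lambda=\lambda_v$ from Proposition \ref{p-local}. Let $\tilde{\mathcal U}_v$ be the set of rings that contain
$S'$ and whose maximal ideal contains $S''$. It contains $v$, and it is open and closed. It has only finitely many conjugates, so their union is open
and closed. This union and its complement are compact and have disjoint images in $\mathcal X$. Hence the image $\mathcal U_v$ of
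$\tilde{\mathcal U}_v$ is open and closed.

Finitely many of the $\mathcal U_v$ cover $\mathcal X$. An open and closed subset of $\mathcal X$ depends on only finitely many coordinates. So there is a
finite set $S\subset E$ such that the intersection $T$ of a ring with $S$ decides which of these finitely many $\mathcal U_v$ contain the ring. For each $T$ that occurs, choose one
such $v$ and put $\lambda_T=\lambda_v$.

Now let $\iota$ be an expansion that defines $T$. Extend it to $\tilde E\to\tilde L$. After composing with an automorphism of $\tilde E$ over $E$, we may assume
that the valuation ring it induces lies in $\tilde{\mathcal U}_v$. Proposition \ref{p-local} then gives $\ct\iota\omega=\ct\iota\lambda_T$.
\end{proof}

\subsection{Proof of the Main Lemma}
We keep the notation of Section \ref{ss-zero}. We first give a criterion for $\HH(B)$ to contain the small elements of an algebraically closed field.

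\begin{lem}\label{l-closure}
Let $B\subseteq\mm$ contain the small monomials, and let $M\subseteq\tilde E$ be a field containing $K'$ and all monomials. Suppose that the group $M^\times$
is generated by elements $\mu(\kappa+\theta)$ as in \eqref{e-normal} with $\theta\in\HH(B)$. Then $\HH(B)$ contains every small element of $\tilde E$ that is algebraic
over $M$.
\end{lem}
\begin{proof}
Taking $P$ independent of $X$ in \eqref{e-hensel}, we see that $V=K'+\HH(B)$ is a subring of $\OO$. Let a polynomial over $V$ have a simple root
$\kappa\in K'$ modulo $\mm$. By Hensel's lemma it has a root $\kappa+\theta$ with $\theta\in\mm$. Expanding about $\kappa$ gives
\[
\sum_i(\kappa_i+\epsilon_i)\theta^i=0,\qquad\kappa_i\in K',\quad\epsilon_i\in\HH(B),\quad\kappa_0=0,\quad\kappa_1\ne0.
\]
Solving for the term $\kappa_1\theta$ gives an equation of type \eqref{e-hensel}, so $\theta\in\HH(B)$. For linear polynomials this shows that $V$ is local,
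with maximal ideal $\HH(B)$. In general it shows that $V$ is henselian.

By hypothesis, each nonzero element of $M$ is a monomial times a unit of $V$. So the valuation ring of $M$ is contained in $V$, and the inclusion is
local. By (V3) and the universal property of henselization, $V$ contains the valuation ring of the henselization $M^h\subseteq\tilde E$. The field $M^h$ has a
divisible value group and an algebraically closed residue field of characteristic zero. It is defectless, so it is algebraically closed. The lemma follows.
\end{proof}

\begin{proof}[Proof of the Main Lemma \ref{l-main}]
We first show that $\mm\cap E_0\subseteq\HH(B_0)$. Let $M$ be the field generated by $A$, $K'$ and the monomials. Its nonzero elements are quotients of
nonempty finite sums $\sum_i\kappa_ia_iu^{b_i}$, with $\kappa_i\in K'$ and $a_i\in A^\times$. We may assume that the $\kappa_i$ belonging to the same exponent
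$b_i$ are linearly independent over $K$. Write $a_i=c_it^{g_i}(1+\epsilon_i)$, with $c_i\in K^\times$ and $\epsilon_i\in A$ small. Let $\mu$ be the monomial of least
value among the $t^{g_i}u^{b_i}$. Then the sum equals $\mu(\kappa+\theta)$, where $\theta\in\HH(B_0)$ and $\kappa$ is the sum of $\kappa_ic_i$ over those $i$ with
$t^{g_i}u^{b_i}=\mu$. By the linear independence, $\kappa\ne0$. So Lemma \ref{l-closure} applies.

Next let $1\le i\le s$, and fix $y\in E_i\setminus E_{i-1}$. Call an element a \emph{parameter} if it is small and has the form $(y-c)/\mu$, with
$c\in E_{i-1}$ and $\mu$ a monomial. If $c\in E_{i-1}$ and $y-c=\mu(\kappa+\theta)$ as in \eqref{e-normal}, then $\theta=(y-c-\kappa\mu)/\mu$ is a parameter.
The group $E_{i-1}(y)^\times$ is generated by $E_{i-1}^\times$ and the elements $y-c$. Let $B$ consist of $\mm\cap E_{i-1}$ and all the parameters. Lemma
\ref{l-closure} gives $\mm\cap E_i\subseteq\HH(B)$.

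A finite subset of $\HH(B)$ involves only finitely many parameters. Let $w=(y-c)/\mu$ and $w'=(y-c')/\mu'$ be two of them, with $v(\mu')\ge v(\mu)$. Then
\[
w=\frac{c'-c}{\mu}+\frac{\mu'}{\mu}\,w'.
\]
The first term lies in $E_{i-1}$, and it is small because the other two terms are. The factor $\mu'/\mu$ is $1$ or a small monomial. So $w$ can be obtained from $w'$ and small elements of
$E_{i-1}$. Keeping only a parameter $w_i$ whose $\mu$ has the largest value, we conclude that each finite subset of $\mm\cap E_i$ lies in
$\HH(S_{i-1}\cup\{w_i\})$ for some finite set $S_{i-1}\subset\mm\cap E_{i-1}$. If no parameter is involved, we take any parameter as $w_i$.

Apply this for $i=s,s-1,\dots,1$ in turn, and finish with the first paragraph.
\end{proof}

\section{Explicit Examples}\label{s-exa}

We begin with a substitution whose Jacobian number is zero and whose index is not.

\begin{exa}
Let the characteristic differ from $2$, and work in $K((x_1))((x_2))$. Take $F_1=x_1^2$ and $F_2=x_1^3+x_2^3$. The $x$-orders are $(2,0)$ and $(3,0)$, so
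$j(F)=0$. On the other hand,
\[
U_1=F_2/F_1,\qquad U_2=F_2^2-F_1^3=x_2^3(2x_1^3+x_2^3)
\]
have $x$-orders $(1,0)$ and $(3,3)$. Since $F$ involves only powers of $x_2^3$, these form a basis of $\Lambda(F)$, and $\ind(F)=3$. The series $Y$ satisfy
$Y_2=u_1Y_1$ and $Y_1^2(u_1^2-Y_1)=u_2$. We find
\[
Y_1=u_1^2-u_2/u_1^4-\cdots,\qquad J(Y|u)=\frac1{3Y_1-2u_1^2}.
\]
Take $\Phi=y_2/\big(y_1(y_2^2-y_1^3)\big)$. Then $\Phi(Y)=u_1/u_2$ and $\res_u\Phi(Y)J(Y|u)=1$. Theorem \ref{t-residue} gives the value $3$, in agreement with
\[
\res_x\Phi(F)J(F|x)=\res_x\frac{6(x_1^3+x_2^3)}{x_1x_2(2x_1^3+x_2^3)}=3.
\]
\end{exa}

The index can be zero even for an invertible change of variables.

\begin{cor}
Let $F_1,\dots,F_n\in K[[x_1,\dots,x_n]]$, and work in $K((x_1))\cdots((x_n))$. Suppose that for some $l$, at least $l+1$ of the series
$F_i(x_1,\dots,x_l,0,\dots,0)$ are algebraically independent over $K$. Then $\res_x\Psi J(F|x)=0$ for every $\Psi$ in this field that is algebraic over $K(F)$.
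\end{cor}
\begin{proof}
The last $n-l$ coordinates of $\ord$ define a valuation on $K(F)$ whose residue field has transcendence degree at least $l+1$. By (V2), its value group has rank at
most $n-l-1$. So $\Lambda(F)$ has rank less than $n$, and Theorem \ref{t-residue}(i) applies.
\end{proof}

This covers a non-diagonal Lagrange system $F_i=x_i+\text{higher degree terms}$ whenever $F_1(x_1,0,\dots,0)$ and $F_2(x_1,0,\dots,0)$ are
algebraically independent. For such a system, no rational function of $F$ yields a nonzero residue in the field of iterated Laurent series, although $J(F|x)$ has
constant term $1$. So the passage to another field in the treatment of Lagrange inversion by \citet{xin04} cannot be avoided by a better choice of rational integrand.

The last two examples show that the hypothesis of Theorem \ref{t-forms} is needed.

\begin{exa}\label{ex-open}
Let $A=K((t))$ and $L=K((x_1))((x_2))((t))$. Choose $\phi,\psi\in K[[x_1]]$ such that $x_1,\phi,\psi$ are algebraically independent over $K$. Put
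\[
f=\phi+x_2,\qquad h=\psi+t/x_2,\qquad E=A(x_1,f,h).
\]
A nonzero polynomial over $A$ has the form $t^l(P_0+tP_1+\cdots)$, where the $P_i$ are polynomials over $K$ and $P_0\neq0$. Its value at $(x_1,f,h)$ has the same initial term as
$t^lP_0(x_1,\phi,\psi)$. So $\delta(E^\times)=\ZZ\oplus0$, and every logarithmic $2$-form of $E$ has constant term $0$. However,
\[
\ct\,(f\,\dlog x_1\wedge dh)=-t\,\dlog x_1\wedge\dlog x_2\ne0.
\]
Thus Theorem \ref{t-forms} fails for forms that are not closed. In particular, Theorem \ref{t-residue}(i) does not extend to arbitrary $n$-forms in $n+1$ series.
\end{exa}

\begin{exa}
In Example \ref{ex-open}, let $K$ have characteristic $p$. The form $f^ph^{p-1}\dlog x_1\wedge dh$ is closed. Since $f^p=\phi^p+x_2^p$, its constant term is
$-t^p\,\dlog x_1\wedge\dlog x_2$, which is not zero. So ``stably closed'' cannot be weakened to ``closed''.
\end{exa}

\end{document}
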